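\documentclass{amsart}
\usepackage{amssymb}

\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\WF{\mathrm{WF}}
\newcommand\Id{\mathrm{Id}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cF{\mathcal{F}}
\newcommand\bl{\mathrm{b}}
\newcommand\scl{\mathrm{sc}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[An elliptic proof of positivity]{An elliptic proof of the positivity of propagator differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem that $\imath$ times the
difference of the anti-Feynman and Feynman inverses of a formally
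self-adjoint, non-trapping pseudodifferential operator is positive. The
sign comes from the classical G{\aa}rding inequality, applied once, to
one fixed elliptic operator. No pseudodifferential calculus with a
parameter is needed. The same computation settles the case of equality
and removes the assumption of invertibility.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the sign of the difference between two inverses of a
non-elliptic operator $P=P^*$. Duistermaat and H\"ormander
\cite[Theorem~6.6.2]{DH} proved that their distinguished parametrices
can be adjusted by smoothing operators so that $\imath$ times the
appropriate differences are positive. Vasy \cite[Theorem~1]{V} showed
that when the Hamilton flow runs from sources to sinks, the anti-Feynman
and Feynman {\em inverses} have this property with no adjustment. We
reprove his theorem, under the same hypotheses, by a simpler argument.

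We begin with the setting. Let $X$ be a compact manifold without
boundary, with a smooth positive density. Operators may act on sections
of a Hermitian vector bundle, which we omit from the notation. The $L^2$
pairing is linear in its first slot, $\|\cdot\|_t$ is the norm of
$H^t=H^t(X)$, and $\|\cdot\|$ is the $L^2$ norm. Let
$P=P^*\in\Psi^m(X)$ have a real, scalar, homogeneous principal symbol
$p$, whose characteristic set $\Sigma$ has components $\Sigma_j$,
$j\in J_k=\{1,\ldots,k\}$. One calls $P$ {\em non-trapping} if $\Sigma$
contains disjoint closed conic submanifolds $\Lambda_-$ and $\Lambda_+$
of normal sources and sinks, in the sense of \cite[Section~2.2]{VKerr},
and every bicharacteristic in
$\Sigma\setminus(\Lambda_-\cup\Lambda_+)$, viewed in $S^*X$, tends to
$\Lambda_-$ backward and to $\Lambda_+$ forward. The definition of
sources and sinks includes the condition
\begin{equation}\label{eq:sign}
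H_p\rho=\rho^{2-m}\beta,\qquad
\beta>0\ \text{on}\ \Lambda_-,\qquad \beta<0\ \text{on}\ \Lambda_+,
\end{equation}
where $\rho>0$ is smooth and homogeneous of degree $-1$ on
$T^*X\setminus o$, and $\beta\in\CI(S^*X)$.

The inverses come from the Fredholm theory of \cite[Section~2]{VKerr}
and \cite[Appendix]{BVW}. Given $I\subset J_k$, take an order
$s\in\CI(S^*X)$ that is nondecreasing along the flow in $\Sigma_j$ for
$j\in I$, nonincreasing for $j\notin I$, and such that $s-(m-1)/2$ has
opposite signs at the source and the sink of each component. Then
\begin{equation}\label{eq:Fredholm}
P:\cX_I=\{u\in H^s:\ Pu\in H^{s-m+1}\}\to\cY_I=H^{s-m+1}
\end{equation}
is Fredholm, and its range is the annihilator of the nullspace of $P$ in
$H^{m-1-s}$. Its inverse, if there is one, is written $P_I^{-1}$. The
Feynman propagator is $P_\emptyset^{-1}$, and the anti-Feynman
propagator is $P_{J_k}^{-1}$.

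For the main theorem we need only the characteristic property of these
two problems: if $Pu\in\CI(X)$, then
\begin{equation}\label{eq:WF}
u\in\cX_\emptyset\ \Rightarrow\ \WF(u)\subset\Lambda_+,\qquad
u\in\cX_{J_k}\ \Rightarrow\ \WF(u)\subset\Lambda_-.
\end{equation}
This is part of their construction. Indeed, when $Pu$ is smooth,
$\WF(u)$ is a closed union of bicharacteristics in $\Sigma$ \cite{H},
and it misses any source or sink near which $u$ is microlocally in $H^t$
for some $t>(m-1)/2$ \cite[Proposition~2.3]{VKerr}. It therefore misses
every bicharacteristic tending to that source or sink. The analogue of
\eqref{eq:WF} holds for every $I$, whether or not there is any
positivity.

Vasy's proof, which is related to Melrose's boundary pairing
\cite[Section~13]{M}, also starts from \eqref{eq:WF}. It commutes $P$
with a family of regularizers and splits the commutator into a signed
square and two families of errors. This takes symbol bounds and operator
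wave front sets that are uniform in the parameter, a convergence
argument for each error, and the regularity
$P_\emptyset^{-1}\phi\in H^{(m-1)/2-\epsilon}$ for smooth $\phi$. A
lemma of Dyatlov and Zworski \cite[Lemma~2.3]{DZ}, stated for Anosov
flows, gives a second route (see also \cite{DZ2}). It needs no such
regularity and covers the case of equality, but it uses the
semiclassical calculus, the sharp G{\aa}rding inequality and an
induction on powers of $h$. Finally, positivity is immediate once the
propagators have been identified with the limits $(P\mp\imath0)^{-1}$,
as noted for instance in \cite[Section~4.1]{Mo}. The work then lies in
proving this limiting absorption principle; for Klein--Gordon operators
see \cite{VESA,T,MV}.

We use none of this machinery. We add to $\imath P$ an absorbing term
$Q^*Q$, microsupported away from the sinks, {\em before} regularizing.
The positive commutator at the sinks then becomes a positive elliptic
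operator on all of $X$. The cost of the localization is a squared norm,
and it falls on the side of the inequality where lower semicontinuity
suffices. As a result we never need to know that the regularizer is
pseudodifferential, or even pseudolocal.

The two ingredients are old. Absorbing terms are standard
\cite{VKerr}, and a square is added to the commutator for a similar
purpose in \cite{DZ}. Testing an accretive operator $L$ against
$(\Id+rA)^{-1}u$, given a lower bound for the real part of the product
of $L$ and $A$, is a device from the theory of $m$-accretive operators:
compare Kato's criterion in \cite[Theorem~0.1]{O} and the proof by Faris
and Lavine \cite{FL} of Nelson's commutator theorem. What we contribute
is their combination in this problem.

Besides the ordinary calculus, we use two textbook facts about elliptic
operators; see \cite[Section~8]{S} and \cite[Chapter~II]{Ta}.
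\begin{enumerate}
\item\label{it:iso} If $B\in\Psi^N(X)$ is elliptic and $N>0$, then
$A=\Id+B^*B\geq\Id$ is self-adjoint with domain $H^{2N}$. Both $A$ and
$\Id+rA$, $r>0$, are isomorphisms $H^{t+2N}\to H^t$ for all $t$.
\item\label{it:Garding} (G{\aa}rding's inequality.) If
$T=T^*\in\Psi^{2\kappa}(X)$ has a strictly positive homogeneous
principal symbol, then for each $t$ there are $c,C>0$ such that
$\langle Tv,v\rangle\geq c\|v\|_\kappa^2-C\|v\|_t^2$ for $v\in\CI(X)$.
(Write $T=S^*S+R$ with $S$ elliptic and $R$ smoothing.)
\end{enumerate}

Here is the theorem.

\begin{thm}[Vasy]\label{thm:main}
Let $P=P^*\in\Psi^m(X)$ be non-trapping as above, and let
\eqref{eq:Fredholm} be invertible for $I=\emptyset$ and $I=J_k$. Put
$E=\imath(P_{J_k}^{-1}-P_\emptyset^{-1})$. Then
\begin{equation}\label{eq:main}
\langle E\phi,\psi\rangle=\langle\phi,E\psi\rangle
\quad\text{and}\quad
\langle E\phi,\phi\rangle\geq0,\qquad\phi,\psi\in\CI(X).
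\end{equation}
\end{thm}

\begin{rem}
The proof uses only that the two propagators are right inverses of $P$
on $\CI(X)$, that their values have wave front sets in disjoint closed
conic sets $\Lambda_\pm$, and that $H_p\rho<0$ on $\Lambda_+$. Thus
$\Lambda_\pm$ need not be manifolds, and the flow inside them is
irrelevant.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Symmetry.} Let $u=P_\emptyset^{-1}\phi$ and $w=P_{J_k}^{-1}\psi$.
By \eqref{eq:WF} there are $Y,Z\in\Psi^0(X)$ with
$\WF'(Y)\cap\WF'(Z)=\emptyset$ such that $u-Yu$ and $w-Zw$ are smooth.
Since $P=P^*$, the number $\langle Pu,w\rangle-\langle u,Pw\rangle$ does
not change when a smooth function is added to $u$ or to $w$. Hence
$$
\langle\phi,w\rangle-\langle u,\psi\rangle
=\langle Z^*PYu,w\rangle-\langle u,Y^*PZw\rangle=0,
$$
because $Z^*PY$ is smoothing and has adjoint $Y^*PZ$. So the two
propagators are formal adjoints of each other. Therefore $E$ is
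symmetric, and
\begin{equation}\label{eq:flux}
\langle E\phi,\phi\rangle
=\imath\langle\phi,u\rangle-\imath\langle u,\phi\rangle
=2\re\langle\imath Pu,u\rangle.
\end{equation}

{\em Positivity.} Fix an integer $N>|m|$ with $u\in H^{m/2-N}$. Let
$A=\Id+B^*B$, where $B\in\Psi^N(X)$ has principal symbol $\rho^{-N}$. By
\eqref{eq:sign} there is a real $\chi\in\CI(S^*X)$ that vanishes near
$\Lambda_+$ and satisfies $\chi^2>N\beta$ everywhere: take a large
multiple of a cutoff equal to $1$ on $\{\beta\geq0\}$. Let
$Q\in\Psi^{(m-1)/2}(X)$ have principal symbol $\rho^{(1-m)/2}\chi$ and
$\WF'(Q)\subset\supp\chi$, and set
$$
L=\imath P+Q^*Q.
$$
Since $\WF(u)\subset\Lambda_+$, both $Qu$ and $Lu$ are smooth. The
operator
$$
LA+(LA)^*=\imath[P,A]+Q^*QA+AQ^*Q
$$
has order $2\kappa=2N+m-1$, and its principal symbol is
$$
H_p(\rho^{-2N})+2\chi^2\rho^{1-m-2N}
=2\rho^{-2\kappa}(\chi^2-N\beta)>0.
$$
So \eqref{it:Garding} gives, for smooth $v$ and then by density for
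$v\in H^{m/2+N}$,
\begin{equation}\label{eq:Garding}
\re\langle LAv,v\rangle\geq c\|v\|_\kappa^2-C\|v\|_{-2N}^2.
\end{equation}

For $r>0$ define $u_r\in H^{m/2+N}$, using \eqref{it:iso}, by
$$
u=u_r+rAu_r.
$$
As $r\to0$ we have $u_r\to u$ in $H^{-2N}$, since
$A^{-1}u_r=(\Id+rA)^{-1}A^{-1}u\to A^{-1}u$ in $L^2$ by the spectral
theorem. Apply $L$ to the equation defining $u_r$ and pair with $u_r$.
This is allowed because $Lu_r$ and $LAu_r$ lie in $H^{-m/2-N}$. As
$\langle Pu_r,u_r\rangle$ is real, we get
\begin{equation}\label{eq:key}
\re\langle Lu,u_r\rangle
=\|Qu_r\|^2+r\re\langle LAu_r,u_r\rangle
\geq\|Qu_r\|^2-Cr\|u_r\|_{-2N}^2.
\end{equation}
Let $r\to0$. Since $Lu$ is smooth, the left side tends to
$\re\langle Lu,u\rangle=\re\langle\imath Pu,u\rangle+\|Qu\|^2$. On the
right, the last term tends to $0$, while $\|Qu_r-Qu\|^2\geq0$ gives
\begin{equation}\label{eq:convex}
\|Qu_r\|^2\geq2\re\langle Q^*Qu,u_r\rangle-\|Qu\|^2
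\longrightarrow\|Qu\|^2.
\end{equation}
Thus $\re\langle\imath Pu,u\rangle\geq0$, which by \eqref{eq:flux} is
the claim.
\end{proof}

We discarded the term $c\|v\|_\kappa^2$ of \eqref{eq:Garding}. Keeping
it gives the analogue of \cite[Lemma~2.3]{DZ} in a single step.

\begin{prop}\label{prop:equality}
Let $P$ be as above, with no assumption of invertibility. If $u$ is a
distribution with $Pu\in\CI(X)$ and $\WF(u)\subset\Lambda_+$, then
$\re\langle\imath Pu,u\rangle\geq0$, with equality if and only if
$u\in\CI(X)$.
\end{prop}

\begin{proof}
The positivity argument used nothing else about $u$, and smooth $u$
clearly give equality. For the converse put
$f=(\imath P-Q^*Q)u\in\CI(X)$. The identity in \eqref{eq:key}, together
with \eqref{eq:Garding}, \eqref{eq:convex} and $u_r=u-rAu_r$, yields
\begin{align*}
cr\|u_r\|_\kappa^2
&\leq\re\langle f,u_r\rangle+\|Qu\|^2+Cr\|u_r\|_{-2N}^2\\
&=\re\langle\imath Pu,u\rangle-r\re\langle Af,u_r\rangle
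+Cr\|u_r\|_{-2N}^2.
\end{align*}
The last two terms are $O(r)$. If the first vanishes, then $u_r$ stays
bounded in $H^\kappa$ as $r\to0$, so $u\in H^\kappa$. Here
$\kappa=N+(m-1)/2$, and $N$ may be taken as large as we like.
\end{proof}

In particular, the Feynman and anti-Feynman nullspaces consist of smooth
functions. This fact is announced in \cite[Remark~3]{V}, where it is
traced to Isozaki's work \cite{I} and used to define the generalized
inverses below. A version for the Klein--Gordon operator is
\cite[Proposition~7]{VESA}.

\begin{cor}[cf.\ {\cite[Remark~3]{V}}]
Let $P=P^*\in\Psi^m(X)$ be non-trapping. Let
$\cF=\{f\in\CI(X):\ Pf=0\}$, and let $\Pi$ be the $L^2$-orthogonal
projection onto this finite dimensional space. For
$I\in\{\emptyset,J_k\}$ and $\phi\in\CI(X)$ there is a unique
$u\in\cX_I$ with $Pu=\phi-\Pi\phi$ and $\Pi u=0$. If $P_I^{-1}\phi$
denotes this solution, then \eqref{eq:main} holds, and
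$\langle E\phi,\phi\rangle=0$ exactly when $\phi\in\cF+P\CI(X)$.
\end{cor}

\begin{proof}
By \eqref{eq:WF} and Proposition~\ref{prop:equality}, the nullspace of
$P$ in $\cX_\emptyset$ is $\cF$. Replacing $P$ by $-P$ exchanges sources
and sinks, so the same holds in $\cX_{J_k}$. The substitution
$s\mapsto m-1-s$ exchanges the two kinds of order function, so in both
cases the range of \eqref{eq:Fredholm} is the annihilator of $\cF$. This
gives existence and uniqueness. The solutions are orthogonal to $\cF$,
so $\Pi\phi$ and $\Pi\psi$ contribute nothing to the pairings in the
proof of symmetry and of \eqref{eq:flux}. By
Proposition~\ref{prop:equality}, $\langle E\phi,\phi\rangle\geq0$, with
equality exactly when $P_\emptyset^{-1}\phi$ is smooth. That implies
$\phi\in\cF+P\CI(X)$. Conversely, if $\phi\in\cF+Pv$ with $v$ smooth,
then $P_\emptyset^{-1}\phi=v-\Pi v$ is smooth.
\end{proof}

\section{Positivity in the b-calculus}

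The proof of Theorem~\ref{thm:main} made no use of compact Sobolev
embeddings, and so it extends to the other settings of \cite{V}. Let $M$
be a compact manifold with boundary. We use Melrose's b-calculus
\cite{MAPS}, with the pairing given by a b-density and with unweighted
Sobolev spaces $H_\bl^t$. Write $H_\bl^\infty$ for their intersection,
$H_\bl^{-\infty}$ for their union, and $\WF_\bl$ for the wave front set
relative to $H_\bl^\infty$. Let $\rho>0$ be smooth and homogeneous of
degree $-1$ on ${}^\bl T^*M\setminus o$.

We take as hypotheses the analogues of \eqref{eq:sign} and
\eqref{eq:WF}. The Feynman and anti-Feynman inverses $G_+$ and $G_-$ of
\cite[Theorem~6]{V}, which are constructed as in \cite{GHV} with weight
zero, satisfy them.

\begin{thm}
Let $P=P^*\in\Psi_\bl^m(M)$ have real, scalar, homogeneous principal
symbol $p$. Let $\Lambda_\pm\subset{}^\bl T^*M\setminus o$ be disjoint
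closed conic sets with $H_p\rho<0$ on $\Lambda_+$. If
$G_\pm:\dCI(M)\to H_\bl^{-\infty}$ are right inverses of $P$ with
$\WF_\bl(G_\pm\phi)\subset\Lambda_\pm$ for all $\phi$, then
$\imath(G_--G_+)$ is symmetric and nonnegative on $\dCI(M)$.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, read $\Psi_\bl$, $H_\bl^t$ and
$H_\bl^\infty$ for $\Psi$, $H^t$ and $\CI(X)$. Only the two elliptic
facts need comment. Fact \eqref{it:Garding} holds because the square
root construction is symbolic and leaves a remainder in
$\Psi_\bl^{-\infty}(M)$, which is bounded between any two of the spaces
$H_\bl^t$. For \eqref{it:iso}, the elliptic estimate shows that $A$ and
$\Id+rA$ are coercive on $H_\bl^N$, so they are isomorphisms
$H_\bl^N\to H_\bl^{-N}$. Elliptic regularity makes them isomorphisms
$H_\bl^{t+2N}\to H_\bl^t$ for $t\geq-N$, and duality gives $t\leq-N$.
The case $t=0$ shows that $A$ is self-adjoint.
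\end{proof}

\section{Positivity in the scattering calculus}

In the scattering calculus \cite{M} one can take $A$ to be a
multiplication operator. Let $x$ be a boundary defining function of $M$,
let $\rho$ define fiber infinity in $\overline{{}^\scl T^*}M$, and write
$H_\scl^{t,\ell}=x^\ell H_\scl^t$. Let $P=P^*\in\Psi_\scl^m(M)$ have
real scalar principal symbol $p$ at both boundary faces, with $\rho^mp$
smooth on $\overline{{}^\scl T^*}M$. Then
$$
\beta=\rho^{m-1}x^{-2}H_px
$$
is smooth there as well. It is negative at the sinks of
\cite[Theorems~8 and~10]{V}. In both of those theorems the differential
order of the spaces can be taken as high as we wish, so one statement
covers them.

\begin{thm}
Let $\Lambda_\pm$ be disjoint closed subsets of the boundary of
$\overline{{}^\scl T^*}M$, with $\beta<0$ on $\Lambda_+$. If
$G_\pm:\dCI(M)\to\bigcup_\ell H_\scl^{m/2,\ell}$ are right inverses of
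$P$ with $\WF_\scl(G_\pm\phi)\subset\Lambda_\pm$ for all $\phi$, then
$\imath(G_--G_+)$ is symmetric and nonnegative on $\dCI(M)$.
\end{thm}

\begin{proof}
Symmetry and \eqref{eq:flux} follow as before, with $\dCI(M)$ in place
of $\CI(X)$. Let $u=G_+\phi\in H_\scl^{m/2,-N}$, with $N$ a positive
integer, and put $A=x^{-2N}$. Choose a real smooth $\chi$ on
$\overline{{}^\scl T^*}M$ that vanishes near $\Lambda_+$ and satisfies
$\chi^2>N\beta$. Let $Q$ quantize $x^{1/2}\rho^{(1-m)/2}\chi$, and set
$L=\imath P+Q^*Q$, so that $Qu,Lu\in\dCI(M)$. The principal symbol of
$LA+(LA)^*$ is
$$
2x^{1-2N}\rho^{1-m}(\chi^2-N\beta),
$$
which is positive and elliptic at both faces. This operator therefore
has the form $S^*S+R$, where $R$ has a Schwartz function as its kernel.
Hence
$$
\re\langle LAv,v\rangle\geq-C\|v\|^2_{H_\scl^{m/2,-N}},
\qquad v\in H_\scl^{m/2,N}.
$$
The functions $(1+rx^{-2N})^{-1}$ and all their scattering derivatives
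are bounded uniformly in $r$, and the functions tend to $1$ in
$\CI(M^\circ)$. So $u_r=(1+rx^{-2N})^{-1}u\in H_\scl^{m/2,N}$ tends to
$u$ in $H_\scl^{m/2,-N}$. Now \eqref{eq:key}, with the norm of the
latter space in its last term, and \eqref{eq:convex} give
$\re\langle\imath Pu,u\rangle\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVW} D.~Baskin, A.~Vasy and J.~Wunsch.
Asymptotics of radiation fields in asymptotically Minkowski space.
{\em Amer. J. Math.} 137 (2015), 1293--1364.

\bibitem{DH} J.~J. Duistermaat and L.~H\"ormander.
Fourier integral operators. II.
{\em Acta Math.} 128 (1972), 183--269.

\bibitem{DZ} S.~Dyatlov and M.~Zworski.
Ruelle zeta function at zero for surfaces.
{\em Invent. Math.} 210 (2017), 211--229.

\bibitem{DZ2} S.~Dyatlov and M.~Zworski.
Microlocal analysis of forced waves.
{\em Pure Appl. Anal.} 1 (2019), 359--384.

\bibitem{FL} W.~G. Faris and R.~B. Lavine.
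Commutators and self-adjointness of Hamiltonian operators.
{\em Comm. Math. Phys.} 35 (1974), 39--48.

\bibitem{GHV} J.~Gell-Redman, N.~Haber and A.~Vasy.
The Feynman propagator on perturbations of Minkowski space.
{\em Comm. Math. Phys.} 342 (2016), 333--384.

\bibitem{H} L.~H\"ormander.
On the existence and the regularity of solutions of linear
pseudo-differential equations.
{\em Enseignement Math.} 17 (1971), 99--163.

\bibitem{I} H.~Isozaki.
A generalization of the radiation condition of Sommerfeld for $N$-body
Schr\"odinger operators.
{\em Duke Math. J.} 74 (1994), 557--584.

\bibitem{MAPS} R.~B. Melrose.
{\em The Atiyah--Patodi--Singer index theorem}. A K Peters, 1993.

\bibitem{M} R.~B. Melrose.
Spectral and scattering theory for the Laplacian on asymptotically
Euclidian spaces. In {\em Spectral and scattering theory (Sanda, 1992)},
85--130. Dekker, 1994.

\bibitem{Mo} M.~Molodyk.
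Classical and quantum scattering of massive Klein--Gordon fields in
asymptotically flat spacetimes. arXiv:2610.17819.

\bibitem{MV} M.~Molodyk and A.~Vasy.
The Feynman propagator for massive Klein-Gordon fields on radiative
asymptotically flat spacetimes. arXiv:2510.04308.

\bibitem{O} N.~Okazawa.
Singular perturbations of $m$-accretive operators.
{\em J. Math. Soc. Japan} 32 (1980), 19--44.

\bibitem{S} M.~A. Shubin.
{\em Pseudodifferential operators and spectral theory}. Second edition,
Springer, 2001.

\bibitem{T} K.~Taira.
Limiting absorption principle and equivalence of Feynman propagators on
asymptotically Minkowski spacetimes.
{\em Comm. Math. Phys.} 388 (2021), 625--655.

\bibitem{Ta} M.~E. Taylor.
{\em Pseudodifferential operators}. Princeton University Press, 1981.

\bibitem{VKerr} A.~Vasy.
Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter
spaces (with an appendix by S.~Dyatlov).
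{\em Invent. Math.} 194 (2013), 381--513.

\bibitem{V} A.~Vasy.
On the positivity of propagator differences.
{\em Ann. Henri Poincar\'e} 18 (2017), 983--1007. We refer throughout to
the version of November 2014, arXiv:1411.7242.

\bibitem{VESA} A.~Vasy.
Essential self-adjointness of the wave operator and the limiting
absorption principle on Lorentzian scattering spaces.
{\em J. Spectr. Theory} 10 (2020), 439--461. Numbering as in
arXiv:1712.09650.

\end{thebibliography}

\end{document}
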